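# Non-Perturbative Schwinger-Dyson Equations for Arbitrary 3d $\mathcal N=4$ Quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vortex character is an observable of 3d $\mathcal N=4$ gauge theories whose regularity relates different vortex sectors. It was introduced for $ADE$ quivers. We construct it for every quiver without loops, at every torus-fixed Higgs vacuum, and in every Fayet-Iliopoulos chamber of the vortex quantum mechanics. We prove that it does not depend on the chamber, which settles a conjecture on its behavior under Seiberg duality. From this we derive the Schwinger-Dyson equations, with an explicit list of the allowed poles and their orders. When the Higgs branch is a point, we sum the vortex series exactly, with any defect. Without defect, this proves the factorization conjecture of Dinkins, Krylov and Lance for all quivers without loops.

## 1 Introduction

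Schwinger-Dyson equations express the invariance of a path integral under a change of variables. Nekrasov [1] found a non-perturbative version in 4d $\mathcal N=2$ theories, where the change of variables adds an instanton. The equations state that a certain sum of correlators, the $qq$-character, is regular in an auxiliary mass $z$.

Haouzi [2] carried this over to vortices. For a 3d $\mathcal N=4$ quiver of type $ADE$ on $\mathbb C\times S^1$, he added a loop defect to the vortex quantum mechanics and identified the resulting Witten index as a $qq$-character. Three problems remained. First, the general argument was given in outline, and the singularities in $z$ were listed only for SQCD. Second, the behavior under Seiberg duality, realized as a change of Fayet-Iliopoulos (FI) chamber, was checked for $A_n$ with $n\le3$ and conjectured otherwise. Even without a defect, types $D$ and $E$ were conjectural, type $A$ having been treated in [3]. Third, the character was not evaluated in closed form.

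There has been related progress since. Ohkawa and Shiraishi [4] gave a wall-crossing recursion for framed quivers and solved it for one node. Tamagni [5] and Botta and Tamagni [6] presented the vortex moduli space of a general quiver theory as a critical locus. Dinkins, Krylov and Lance [7] conjectured a product formula for the vortex sum of any loop-free quiver theory whose Higgs branch is a point. It is known in type $A$, for a single minuscule flavor in type $D$ [8], and for certain gluings of quivers [7]. A proof for $ADE$ by Nakajima, Okounkov and Zhou is announced in [7]. Correlators in such vacua were computed in [9] for types $A$ and $D$ with one minuscule flavor.

In this paper the quiver is any finite graph without loops, and poles of any order are allowed in the index. We prove the following.

– The normalized defect index is a $qq$-character in every FI chamber, and its value is the same in all chambers. See (2.12).

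– Its poles in $z$ are bounded by an explicit polynomial, built from paths in the preprojective algebra. These are the Schwinger-Dyson equations (2.15).

– The defect-free index changes between chambers by a universal factor, (2.7) and (4.4). For $ADE$ quivers it is an explicit product over roots.

– When the Higgs branch is a point, the vortex sum and all vortex characters are given exactly by (4.5) and (4.6). The first formula is the conjecture of [7].

Several ingredients come from earlier work. Writing a $qq$-character as an integral over quiver varieties is due to Nekrasov [1]; see also [10]. Cluster expansions were applied to instanton integrals in [11], and torus integrals were compared with residue sums in [12]. Recovering an index from large powers of a line bundle follows [13]. Chamber independence for $\chi_y$-genera of Nakajima varieties, the case with no flavors below, is discussed in [4, 14]. The comparison in section 3 is an index-level counterpart of [5, 6], which we prove in the form we need. The reflection in section 4 is modeled on Nakajima's reflection functors [15], recently extended to quivers with potential by Neguț [16].

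Section 2 treats the quantum mechanics and derives the Schwinger-Dyson equations. Section 3 identifies its correlators with those of the 3d theory. Section 4 contains the exact solutions. Section 5 discusses Seiberg duality and open problems, and section 6 works out examples.

## 2 Schwinger-Dyson Equations: the Quantum Mechanics in Every Chamber

### 2.1 Quiver, Vortices and Defect

Fix a finite graph with nodes $a=1,\dots,n$ and no loops. Cycles and multiple edges are allowed. The letter $h$ runs over edges with either orientation, from $o(h)$ to $i(h)$, and $\bar h$ is the reversed edge. We identify dimension vectors with elements of the root lattice of the associated Kac-Moody algebra. Its Cartan matrix is $\mathsf C$, its simple roots are $\alpha_a$, and its simple reflections are $r_a$. A dot denotes the standard product on $\mathbb Z^n$.

The fugacities are
$$q,\qquad \hbar,\qquad t=q/\hbar,\qquad x_h=\hbar^{-1/2}m_h,\qquad m_hm_{\bar h}=1 .$$
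We identify a torus representation with its character, so that $\mathrm{Hom}(A,B)=A^*B$. Omitted node labels are summed: $LK^*=\sum_aL_aK_a^*$.

At vortex charge $k$, the quantum mechanics has complexified gauge group $G=\prod_aGL(K_a)$ with $\dim K_a=k_a$. Its chiral multiplets are
$$\Phi_a\in q\,\mathrm{End}K_a,\quad B_h\in x_h\mathrm{Hom}(K_{o(h)},K_{i(h)}),\quad \iota_a\in\mathrm{Hom}(K_a,P_a),\quad \tilde\iota_a\in\mathrm{Hom}(Q_a,K_a).\tag{2.1}$$
Following [2], we call the flavor spaces $P_a,Q_a$ the teeth. They are arbitrary until section 3. Set
$$C_a=Q_a-t^{-1}P_a,\qquad \mu_a=\dim Q_a-\dim P_a .$$
A loop defect is a collection of spaces $L_a$ of dimensions $\ell_a$, with generic weights. It replaces $(P,Q)$ by $(P+L,\,Q+\hbar L)$. In particular, it does not change $\mu$.

Let $\theta\in\mathbb R^n$ be the 1d FI parameter, with $\theta\cdot\alpha\ne0$ for all $0<\alpha\le k$. A point of (2.1) is stable if the following hold for graded subspaces $U\subset K$ invariant under $\Phi$ and $B$:
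$$0\ne U\subset\ker\iota\ \Rightarrow\ \theta\cdot\dim U<0,\qquad \mathrm{im}\,\tilde\iota\subset U\ne K\ \Rightarrow\ \theta\cdot\dim (K/U)>0 .$$
The quotient $M_\theta(k)$ of the stable locus is smooth, and projective over the affine quotient [17]. We write $\theta=\pm$ when all components have that sign.

We will often use the following consequence of stability. An endomorphism $\Sigma$ of $K$ that commutes with $\Phi$ and $B$, and satisfies $\iota\Sigma=0=\Sigma\tilde\iota$, must vanish. Otherwise $\mathrm{im}\,\Sigma\cong K/\ker\Sigma$ would violate one of the two inequalities.

### 2.2 The Index of the Quantum Mechanics

A chiral multiplet of weight $y$ contributes
$$s(y)=\frac{t^{1/2}-t^{-1/2}y}{1-y},\qquad s(0)=t^{1/2},\qquad s(\infty)=t^{-1/2},\qquad s(y)\,s(t/y)=1 .$$
Extend $s$ multiplicatively to virtual bundles through their Chern roots $y$. Likewise define
$$\Lambda(E)=\prod_y(1-y),\qquad \kappa(E)=(-t^{1/2})^{\mathrm{rk}E}\det E^* .$$
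Write $E\simeq E'$ if $E-E'=A+tA^*$ for some $A$. Then $s(E)$, $\kappa(E)$ and $E-tE^*$ depend only on the class of $E$ under $\simeq$.

For a smooth variety $M$ with a torus action, set
$$\int_M\mathcal O=\chi\big(M,\ \mathcal O\,t^{-\dim M/2}\Lambda(tT^*M)\big)=\chi\big(M,\ \mathcal O\,\kappa(TM)\,\Lambda(t^{-1}TM)\big).\tag{2.2}$$
Localization reads $\int_M\mathcal O=\sum_F\int_F\mathcal O\,s(N_F)$, where $F$ runs over fixed components and $N_F$ is the normal bundle. The Witten index is the $\chi_t$-genus of the Higgs branch [18]. We define it, and normalized correlators, by
$$Z_\theta(P,Q)=\sum_k\zeta^k\int_{M_\theta(k)}1,\qquad \langle\mathcal O\rangle_\theta=\frac1{Z_\theta}\sum_k\zeta^k\int_{M_\theta(k)}\mathcal O(K).\tag{2.3}$$
All series in $\zeta=(\zeta_1,\dots,\zeta_n)$ are formal.

The ring of invariants is generated by traces of closed paths and by paths from $Q$ to $P$ [19]. So each coefficient of $Z_\theta$ is rational, with denominators $1-y$, where $y$ is the weight of such a path. We may specialize the parameters as long as no such $y$ becomes identically $1$. In every specialization below, each $y$ retains a generic mass or a nonzero power of $q$ or $\hbar$.

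**Integrating out fields.** Suppose the fields of a quotient $M$ split as $(X,\Psi)$. Let $\mathcal W=\langle\Psi,E(X)\rangle$ be a gauge-invariant function whose monomials have total weight $t$. Suppose that $\Psi=0$ at every stable critical point of $\mathcal W$. Then $M_{\mathcal W}=\{\Psi=0,\ E=0\}\subset M$ is smooth, and
$$\int_M\mathcal O=\int_{M_{\mathcal W}}\mathcal O .\tag{2.4}$$

To prove this, note that $dE$ is surjective along $M_{\mathcal W}$. If it were not, a small nonzero $\Psi$ annihilating its image would give a stable critical point. So $M_{\mathcal W}$ is smooth and is the zero scheme of the section $d\mathcal W$ of $tT^*M$, with excess bundle $tT^*M_{\mathcal W}$. The Koszul class $\Lambda(t^{-1}TM)$ is therefore the pushforward of $\Lambda(t^{-1}TM_{\mathcal W})$. The normal bundle has class $A+tA^*$, where $A$ is the bundle of fields $\Psi$. Hence $\kappa(TM)=\kappa(TM_{\mathcal W})$ on $M_{\mathcal W}$, and (2.4) follows from (2.2).

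Here are two applications.

*Massive pairs.* If $P_a$ and $Q_a$ contain weights $p=tc$ and $c$, take $\mathcal W=\iota_p\tilde\iota_c$. Both fields vanish on the critical locus. So the index depends on the teeth only through $C$.

*The defect alone.* Take $(P,Q)=(L,\hbar L)$, and call the gauge space $D$, of dimension $d$. Choose signs $\epsilon_{\bar h}=-\epsilon_h$, and let
$$\mathcal W=\sum_a\mathrm{tr}\,\Phi_a\Big(\sum_{i(h)=a}\epsilon_hB_hB_{\bar h}+\tilde\iota_a\iota_a\Big).$$
At a critical point, $\Phi$ is an endomorphism of the kind excluded by stability, so $\Phi=0$. Thus $M_{\mathcal W}$ is the Nakajima quiver variety $\mathfrak M_\theta(d,L)$ [20].

### 2.3 Dependence on the Chamber

Write
$$[j]=\frac{t^{j/2}-t^{-j/2}}{t^{1/2}-t^{-1/2}},\qquad \mathrm{PE}[f]=\exp\sum_{j\ge1}\frac1jf(q^j,t^j,\zeta^j).$$
With $u_I$ the weights of $K$ and $a_I$ their nodes, the one-loop integrand is
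$$F_k(u)=\prod_a\frac{\gamma^{k_a}}{k_a!}\prod_If_{a_I}(u_I)\prod_{I<J}\Delta_{a_Ia_J}(u_I/u_J),\qquad \gamma=\frac{s(q)}{t^{-1/2}-t^{1/2}},\tag{2.5}$$
where
$$f_a(u)=s(P_a/u)\,s(uQ_a^*),\qquad \Delta_{aa}(y)=\frac{s(qy)s(q/y)}{s(y)s(1/y)},\qquad \Delta_{ab}(y)=\prod_{h:b\to a}s(x_hy)s(x_{\bar h}/y).$$
For $ADE$ graphs this is the integrand of [2], up to signs and rescalings of the $u_I$. We will use only the limits
$$\Delta_{ab}(0)=\Delta_{ab}(\infty)=1,\qquad f_a(0)=t^{\mu_a/2},\qquad f_a(\infty)=t^{-\mu_a/2}.\tag{2.6}$$

Our first result is that there are rational functions $\Omega_\alpha$ of $q,\hbar,m_h$, independent of the teeth, such that
$$\boxed{\ Z_+(P,Q)=Z_\theta(P,Q)\,\exp\sum_{\alpha>0,\ \theta\cdot\alpha<0}\Omega_\alpha\,[-\mu\cdot\alpha]\,\zeta^\alpha\ }\tag{2.7}$$
for all teeth and all generic $\theta$.

For the proof we treat $q$, $t$ and all the $x_h$ as independent. We take $|q|,|x_h|>1>|t|$, with the weights of $P$ outside the unit circle and those of $Q$ inside. The symbol $\oint$ denotes the average over the unit torus. At fixed $k$ we may take $\theta$ integral.

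*Step 1: the index from a torus integral.* Add a field $\Sigma\in t^{-1}\mathrm{Lie}\,G$, and impose that its infinitesimal action on the fields (2.1) vanish. On the stable locus of the enlarged quiver this forces $\Sigma=0$. The zero scheme is $M_\theta(k)$, with excess bundle $t^{-1}TM_\theta(k)$. So the Koszul complex of these equations represents $\Lambda(tT^*M_\theta(k))$.

Let $\mathcal L=\prod_a(\det K_a)^{-\theta_a}$, which is relatively ample. For $j\gg0$, Serre vanishing computes the Euler characteristic of the Koszul complex twisted by $\mathcal L^j$ as a character of $G$-invariants. Weyl's integration formula then gives
$$\int_{M_\theta(k)}\mathcal L^j=\oint F_k(u)\prod_Iu_I^{-j\theta_{a_I}}\qquad(j\gg0).\tag{2.8}$$
By localization, the left side is an exponential polynomial in $j$ for all $j$, that is, a finite sum of terms (polynomial in $j$)$\,\times\,y^j$. The index is its value at $j=0$.

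*Step 2: iterated residues.* Call a function basic if it is a product of factors $g(u_I)$ and $g(u_I/u_J)$, where each $g$ is rational, finite at $0$ and $\infty$, and regular on the unit circle. For basic $F$, let $\widehat F(\nu)=\oint F\prod_Iu_I^{-\nu_I}$. Suppose that $\nu_S=\sum_{I\in S}\nu_I\neq0$ for every nonempty set $S$.

Perturb the radii of the contours generically and integrate one variable at a time. At each stage, a surviving variable $u$ carries the power $u^{-\nu_S}$, where $S$ is the set of original variables that earlier residues have tied to $u$. Close the contour outward if $\nu_S>0$ and inward if $\nu_S<0$. There is then no residue at $\infty$, respectively $0$.

A residue of any order, at $u=yu'$ or at $u=y$, is a sum of terms of the same form. In each term, every factor $g$ regular at the pole is replaced by some $(u\partial_u)^rg$ at a rescaled argument, and the coefficient is an exponential polynomial in $\nu$.

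All choices depend only on the signs of the $\nu_S$. So $\widehat F$ is an exponential polynomial on each region where these signs are fixed. Let $\mathrm{JK}_\eta(F)$ be the value at $\nu=0$ of the exponential polynomial attached to the region containing $\eta$. This is the Jeffrey-Kirwan prescription in iterated form. It is linear in $F$, and multiplicative on functions of disjoint sets of variables. By (2.8),
$$\int_{M_\theta(k)}1=\mathrm{JK}_\eta(F_k),\qquad \eta_I=\theta_{a_I}.$$

*Step 3: connected clusters.* Write $\Delta_{ab}=1+g_{ab}$. By (2.6), $g_{ab}$ vanishes at $0$ and $\infty$. For a graph $\mathcal G$ on the set of variables, let $g_{\mathcal G}$ be the product of the factors $g_{a_Ia_J}(u_I/u_J)$ over its edges. We claim that for connected $\mathcal G$,
$$\mathrm{JK}_\eta\Big(g_{\mathcal G}\prod_If_{a_I}(u_I)\Big)=\oint g_{\mathcal G}\prod_If_{a_I}(u_I)\;-\;\prod_If_{a_I}(u_*)\oint g_{\mathcal G},\tag{2.9}$$
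where $u_*=\infty$ if $\sum_I\eta_I>0$, and $u_*=0$ otherwise.

Run Step 2 at $\nu=0$, keeping the choices dictated by $\eta$. This computes the torus integral, except that each step omits the limit of the integrand at $u=\infty$ or $u=0$.

Suppose $S$ is not the set of all variables. Then some edge of $\mathcal G$ joins $S$ to its complement. Its factor has not been singular in any earlier residue, since that would have tied its two ends together or fixed both of them. So it is still present, possibly differentiated, and it vanishes in the limit. All other factors stay bounded, and nothing is omitted.

Now suppose $S$ contains all variables. Then only poles of $g_{\mathcal G}$ have been used. Derivatives of the $f_a$ vanish at $u_*$, so the omitted terms sum to $\prod_If_{a_I}(u_*)$ times a number independent of the $f_a$. To find that number, set $f_a=1$. By homogeneity, $\widehat{g_{\mathcal G}}(\nu)=0$ whenever $\sum_I\nu_I\ne0$, so $\mathrm{JK}_\eta(g_{\mathcal G})=0$. The number is therefore $\oint g_{\mathcal G}$, which proves (2.9).

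Expand $\prod_{I<J}(1+g)$ as a sum over graphs. By multiplicativity and the exponential formula, $\log Z_\theta$ is the corresponding sum over connected graphs. The first term in (2.9) does not depend on $\theta$. The second depends on it only through the sign of $\theta\cdot\alpha$, where $\alpha$ is the charge of the cluster. Using (2.6), we obtain (2.7) with
$$\Omega_\alpha=(t^{-1/2}-t^{1/2})\prod_a\frac{\gamma^{\alpha\cdot\alpha_a}}{(\alpha\cdot\alpha_a)!}\ \sum_{\mathcal G\text{ connected}}\oint g_{\mathcal G}.\tag{2.10}$$

Finally, choose teeth with $\mu\cdot\alpha\ne0$. Then (2.7) expresses $\Omega_\alpha$ through a coefficient of $\log(Z_+/Z_-)$. So $\Omega_\alpha$ is rational, and regular on the physical locus $x_hx_{\bar h}=t/q$. We may specialize to that locus, which ends the proof.

One case is immediate. For one node with $\dim P=1$ and $Q=0$, we have $Z_-=1$, while $M_+(k)=\mathbb C^k$ with weights $q,\dots,q^k$. The $q$-binomial theorem gives $Z_+=\mathrm{PE}[s(q)\zeta]$, which fixes $\Omega_{j\alpha_a}$. Since $[jm]/[j]$ is $[m]$ evaluated at $t^j$, we get
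$$\exp\sum_{j\ge1}\Omega_{j\alpha_a}[jm]\,\zeta_a^j=\mathrm{PE}\big[s(q)[m]\zeta_a\big]\qquad(m\in\mathbb Z).\tag{2.11}$$

### 2.4 The Index is a $qq$-character in Every Chamber

The $Y$-operator is the interaction of one defect with the vortices:
$$Y_a(z)=\prod_{u\in K_a}s(z/u)\,s\big(u/(\hbar z)\big)=s\big((1-q)zK_a^*\big).$$
For a virtual bundle $R$, put $Y_a(R)=s((1-q)RK_a^*)$. This is a product of operators $Y_a^{\pm1}$ over the Chern roots of $R$. Our second result is
$$\boxed{\ \chi_L:=\frac{Z_\theta(P+L,Q+\hbar L)}{Z_\theta(P,Q)}=\sum_d\zeta^d\int_{\mathfrak M_\theta(d,L)}s(DC^*)\Big\langle\prod_aY_a(R_a)\Big\rangle_\theta\ \text{ is independent of }\theta,\ }\tag{2.12}$$
where
$$R_a=L_a+\sum_{o(h)=a}x_hD_{i(h)}-(1+\hbar^{-1})D_a .$$

The term $d=0$ is the highest weight, a product of $Y$-operators over the weights of $L$. The function $s(DC^*)$ is the flavor twist of [2]. Fixed components of $\mathfrak M_\theta$ of positive dimension can produce derivatives of $Y$-operators.

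Independence of $\theta$ follows from (2.7). The defect does not change $\mu$, so the numerator and the denominator acquire the same factor.

For the expansion, localize the numerator with respect to the circle that rescales $L$. A fixed point is a direct sum $K\oplus D$, where $K$ is framed by the teeth and $D$ by the defect. Such a sum is stable exactly when both summands are. The normal bundle is
$$DQ^*+PD^*+LK^*+\hbar^{-1}KL^*+(q-1)(K^*D+D^*K)+\sum_hx_h\big(K_{o(h)}^*D_{i(h)}+D_{o(h)}^*K_{i(h)}\big).$$
Apply $E\simeq-tE^*$ to $PD^*$ and to every term containing $K$ without a star. The result is $DC^*+(1-q)K^*R$. Now apply (2.4) to the moduli space of $D$, as at the end of section 2.2. This gives (2.12).

### 2.5 The Schwinger-Dyson Equations

Let $\Pi$ be the preprojective algebra of the graph: the algebra of paths in the edges $h$, modulo the relations $\sum_{i(h)=a}\epsilon_h\,h\bar h=0$. Choose a basis of $\Pi$ consisting of paths $\pi$, including those of length zero. Let $x_\pi$ be the product of the $x_h$ along $\pi$. Write $L=zL^\circ$ with $L^\circ$ fixed, and define
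$$\mathcal D^Q_N(z)=\prod_{|\pi|<N}\Lambda\big(x_\pi L_{i(\pi)}Q^*_{o(\pi)}\big),\qquad \mathcal D^P_N(z)=\prod_{|\pi|<N}\Lambda\big(\hbar^{-1}x_\pi P_{i(\pi)}L^*_{o(\pi)}\big).\tag{2.13}$$
Each coefficient of $\chi_L$ is rational in $z$, with finite limits
$$\lim_{z^{\pm1}\to0}\chi_L=\sum_d\zeta^d\,t^{\pm\mu\cdot d/2}\int_{\mathfrak M_+(d,L)}1 .\tag{2.14}$$
The Schwinger-Dyson equations are:
$$\boxed{\ \mathcal D^Q_N(z)\,\mathcal D^P_N(z)\,\chi_L(z)\ \text{ is a Laurent polynomial in }z,\text{ up to total order }N\text{ in }\zeta.\ }\tag{2.15}$$

For $ADE$ graphs, $\Pi$ is finite-dimensional, and one polynomial works to all orders. The individual terms of (2.12) have further poles at the vortex positions. The statement is that all of them cancel.

The limits (2.14) follow from (2.12), because $Y_a\to1$ and $s(DC^*)\to t^{\pm\mu\cdot d/2}$. To prove (2.15), first let the weights of $P$ and $Q$ be generic. Say that a pole in $z$ has type $P$ if it lies at a weight of $P$ times a monomial in $q$, $\hbar^{1/2}$, the $m_h$ and the weights of $L^\circ$. Define type $Q$ likewise. No pole has both types.

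Use (2.12) in the chamber $+$. By stability, $K$ embeds in a sum of copies of $P$ through paths. So at a fixed point, every weight of $K$ is a weight of $P$ times a monomial. The $Y$-operators and the factor $s(PD^*)$ then have poles of type $P$ only. The remaining factor of $s(DC^*)$ is
$$s(DQ^*)\ \propto\ \Lambda(t^{-1}DQ^*)/\Lambda(DQ^*).$$

On $\mathfrak M_+(d,L)$ with $|d|\le N$, the maps $\iota B_\pi$ for basis paths of length less than $N$ have no common kernel. To see this, first allow all paths. The common kernel decreases strictly with the maximal length until it is invariant, and it is then zero by stability. Next, the moment map equation writes $\iota B_\pi$ as a combination of basis paths and of terms that factor through $\iota B_{\pi'}$ with $\pi'$ shorter. So basis paths suffice, by induction on the length.

Thus $D_b$ is a subbundle of the trivial bundle $\bigoplus_{o(\pi)=b}x_\pi L_{i(\pi)}$. The ratio $\mathcal D_N^Q/\Lambda(DQ^*)$ is then $\Lambda$ of a vector bundle, and so is polynomial in $z$. We conclude that $\mathcal D^Q_N\chi_L$ has poles of type $P$ only.

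Now use the chamber $-$, which gives the same $\chi_L$. There $K$ is generated by $Q$, and $D_b$ is a quotient of $\bigoplus_{i(\pi)=b}\hbar x_\pi^{-1}L_{o(\pi)}$. The same argument shows that $\mathcal D^P_N\chi_L$ has poles of type $Q$ only.

Hence $\mathcal D^Q_N\mathcal D^P_N\chi_L$ has no pole in $\mathbb C^\times$. Its degree in $z^{\pm1}$ is bounded by (2.14), so the statement survives specialization of the teeth. This proves (2.15).

## 3 Schwinger-Dyson Equations: the 3-dimensional Theory

### 3.1 The Vortex Sum of a Higgs Vacuum

Consider the 3d theory with gauge spaces $V_a$ and flavor spaces $W_a$, of dimension vectors $\mathsf v$ and $\mathsf w$. Its resolved Higgs branch $X(\mathsf v,\mathsf w)$ parametrizes maps
$$B^V_h\in x_h\mathrm{Hom}(V_{o(h)},V_{i(h)}),\qquad I_a\in\mathrm{Hom}(W_a,V_a),\qquad J_a\in\hbar^{-1}\mathrm{Hom}(V_a,W_a).$$
They satisfy $\sum_{i(h)=a}\epsilon_hB^V_hB^V_{\bar h}+I_aJ_a=0$, and $I(W)$ generates $V$. When nonempty, $X$ is smooth of dimension $2\mathsf v\cdot\mathsf w-\mathsf v\cdot\mathsf C\mathsf v$ [20].

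Let $p\in X$ be a torus-fixed point, not necessarily isolated. At each node there is a complex
$$\hbar V_a\xrightarrow{\ \mathrm{out}\ }\widetilde V_a\xrightarrow{\ \mathrm{in}\ }V_a,\qquad \widetilde V_a=W_a\oplus\bigoplus_{i(h)=a}x_h^{-1}V_{o(h)},\tag{3.1}$$
whose second map is surjective. We attach to $p$ the teeth
$$P_a=qV_a,\qquad Q_a=\ker(\mathrm{in}).\tag{3.2}$$
Then $C_a=\widetilde V_a-(1+\hbar)V_a$ and $\mu=\mathsf w-\mathsf C\mathsf v$.

The 3d vortex sum is Okounkov's vertex function [21]. Let $\mathrm{QM}_p(k)$ be the space of degree $k$ quasimaps from $\mathbb P^1$ to $X$ that send $\infty$ to $p$. Let $\mathcal V$ be the tautological bundle on $\mathbb P^1$, and $\mathcal V_0$ its fiber at $0$. Orient the graph, and take the polarization
$$T^{1/2}(V)=\sum_{h\text{ oriented}}x_hV_{o(h)}^*V_{i(h)}+W^*V-V^*V .$$
The virtual tangent space of $\mathrm{QM}_p(k)$ is $H-tH^*$, where $H=H^\bullet(\mathbb P^1,T^{1/2}(\mathcal V)(-\infty))$. For a symmetric Laurent polynomial $\tau$, define
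$$\mathbb V_p^{\tau}=\sum_k\zeta^k\,\chi\big(\mathrm{QM}_p(k),\ \mathcal O^{\rm vir}\kappa(H)\,\tau(\mathcal V_0)\big).$$

Write $\mathrm{rk}\,H=\mathsf a\cdot k$. Okounkov's symmetrized virtual structure sheaf is $\mathcal O^{\rm vir}\kappa(H)(-q^{1/2})^{\mathsf a\cdot k}$. The rescaled vertex function of [7], with Kähler parameters $\mathsf z_a$, is $\mathbb V^1_p$ at $\zeta_a=t^{\mathsf a_a/2}\mathsf z_a$.

### 3.2 Relation between the 3d and 1d Expressions

With the teeth (3.2), we have for every $p$ and every $\tau$
$$\boxed{\ \mathbb V^\tau_p=Z_+(P,Q)\,\big\langle\tau\big(V+(1-q^{-1})K\big)\big\rangle_+ .\ }\tag{3.3}$$

In particular, the 3d operator $Y^{3d}_a(z)=s(z\mathcal V_{a,0}^*)$ corresponds to $s(zV_a^*)Y_a(z)$. Since $DC^*+LV^*=DW^*+V^*R$, equation (2.12) becomes
$$\mathcal X_{p,L}:=s(LV^*)\,\chi_L=\sum_d\zeta^d\int_{\mathfrak M_+(d,L)}s(DW^*)\Big\langle\prod_aY_a^{3d}(R_a)\Big\rangle_p ,\tag{3.4}$$
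where $\langle\tau\rangle_p=\mathbb V_p^\tau/\mathbb V_p^1$. This is the 3d vortex character. Its poles are controlled by (2.15).

The proof of (3.3) compares fixed loci. We use K-theoretic virtual localization [22] and a theorem of Thomas [23]: on a projective scheme with a perfect obstruction theory, $\mathcal O^{\rm vir}$ depends only on the scheme and on the K-theory class of the virtual tangent bundle.

*Fixed quasimaps.* By the Rees construction, a quasimap fixed by the rotation $q$ is a filtration of $V$ compatible with $B^V$, $I$ and $J$. This description holds in families. Since $I(W)$ generates $V$, the filtration has the form
$$V\supset K_1\supset K_2\supset\cdots,\qquad B^V(K_j)\subset K_j,\qquad J(K_1)=0 .\tag{3.5}$$
Here subscripts denote the level, and node labels are suppressed. With $K=\bigoplus_{j\ge1}q^jK_j$, the degree is $\dim K$, and $\mathcal V_0=V+(1-q^{-1})K$.

*Tangent spaces.* We have $H=\big(T^{1/2}(\mathcal V_0)-T^{1/2}(V)\big)/(1-q^{-1})$. A term $xV_a^*V_b$ of the polarization contributes
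$$x\big(V_a^*K_b-qK_a^*V_b+(1-q)K_a^*K_b\big)\ \simeq\ xV_a^*K_b+\bar xV_b^*K_a+xK_a^*K_b+\bar xK_b^*K_a,$$
with $\bar x=1/(\hbar x)$. Summing over all terms, and writing $M=M_+(k)$, we find
$$H\simeq KC^*+\sum_hx_hK_{o(h)}^*K_{i(h)}+(q-1)K^*K\simeq TM .\tag{3.6}$$

*Equations for the fixed quasimaps.* On the $q$-fixed locus of $M$, stability forces $K=\bigoplus_{j\ge1}q^jK_j$. The field $B$ preserves the level and $\Phi$ lowers it by one. The map $\iota$ is supported on $K_1$, and $\tilde\iota=0$. Consider the expressions
$$e_h=B^V_h\iota-\iota B_h,\qquad e_W=J\iota,\qquad e'_h=[\Phi,B_h],\qquad e''=\sum\epsilon_hB_hB_{\bar h}.$$

Their zero scheme is the scheme of flags (3.5). Indeed, where they vanish, the maps $\iota\Phi^{j-1}:K_j\to V$ intertwine $B$ with $B^V$ and are killed by $J$. They are injective, because their kernels form an invariant subspace of $\ker\iota$. Conversely, a flag (3.5) solves all four equations.

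The expressions obey two identities at each node:
$$\sum\epsilon_h(B_h^Ve_{\bar h}+e_hB_{\bar h})+Ie_W+\iota e''=0,\qquad \sum\epsilon_h(e'_hB_{\bar h}+B_he'_{\bar h})-[\Phi,e'']=0 .$$
So they form a section of the kernel $\mathcal E$ of a bundle map, namely the $q$-invariant part of
$$t\,\mathrm{Hom}(K,\widetilde V)\oplus\bigoplus_hqx_h\mathrm{Hom}(K_{o(h)},K_{i(h)})\oplus\hbar^{-1}\mathrm{End}K\ \longrightarrow\ t\,\mathrm{Hom}(K,V)\oplus t\,\mathrm{End}K .$$

This map is surjective at every point of the $q$-fixed locus. A covector that annihilates its image is a pair of maps $\varphi:V\to K_1$ and $\psi:K_j\to K_{j+1}$ satisfying
$$\varphi I=0,\qquad \varphi B^V=B\varphi,\qquad[\psi,B]=0,\qquad \varphi\iota+[\Phi,\psi]=0 .$$
The first two equations give $\varphi=0$, because $I(W)$ generates $V$. The image of $\psi$ is then invariant. It lies in levels $j\geq2$, hence in $\ker\iota$, so $\psi=0$.

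Therefore $\mathcal E$ is a vector bundle. Its class is the $q$-invariant part of $tT^*M-\hbar^{-1}\mathrm{Hom}(V,K)$. The subtracted term has no $q$-invariant part, so $\mathcal E$ has the same class as the $q$-invariant part of $tT^*M$.

*Comparison.* Now pass to the fixed locus $M^T$ of the full torus. In the localization of the second form of (2.2), the invariant part of $tT^*M$ contributes the Koszul class of $\mathcal E^T$. This class is the pushforward of the virtual structure sheaf of the zero scheme, which is $\mathrm{QM}_p(k)^T$.

The virtual tangent class of that zero scheme is $(TM-tT^*M)^T$. By (3.6), it equals $(H-tH^*)^T$. Thomas's theorem then identifies its virtual structure sheaf with the one from quasimap theory. The moving parts and the twists $\kappa$ also agree, again by (3.6). This proves (3.3).

## 4 Schwinger-Dyson Equations: Exact Solutions

### 4.1 Reflection at a Node

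Fix a node $a$, and suppose that $P_a=0$. Define new teeth by
$$P'_a=qQ_a,\qquad Q'_a=0,\qquad P'_b=P_b,\qquad Q'_b=Q_b+\sum_{h:a\to b}x_h^{-1}Q_a\quad(b\neq a).\tag{4.1}$$
Define $\zeta'$ by $\zeta'^{\,r_a\alpha}=\zeta^\alpha$ for all $\alpha$. Let $\theta^a$ be the chamber in which $\theta\cdot\alpha<0$ only for the multiples of $\alpha_a$. It is given by $\theta_b=1$ for $b\ne a$, with $\theta_a$ small and negative. We claim that
$$\boxed{\ Z_+(P+L,Q+\hbar L;\zeta)=\zeta_a^{\ell_a}\,s(L_aQ_a^*)\,Z_{\theta^a}(P'+L,Q'+\hbar L;\zeta').\ }\tag{4.2}$$
Both sides are power series in the $\zeta_b$, $b\ne a$, with coefficients that are Laurent polynomials in $\zeta_a$.

We show that both theories reduce to the same smooth variety. Put $\widetilde K=L_a\oplus\bigoplus_{o(h)=a}x_hK_{i(h)}$. The edges and the defect at $a$ assemble into two maps,
$$A_{\rm out}\in\mathrm{Hom}(K_a,\widetilde K),\qquad A_{\rm in}\in\hbar^{-1}\mathrm{Hom}(\widetilde K,K_a).$$
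Call the fields of the original theory that do not involve $K_a$ spectators. For the spectators together with an endomorphism $\mathsf M$ of $\widetilde K$, consider the following condition.

$(*)$ There is no nonzero collection $(U_b)_{b\neq a}$ that is invariant under the spectators, is killed by the maps to $P_b\oplus L_b$, and makes $\widetilde U=\bigoplus_{o(h)=a}U_{i(h)}\subset\widetilde K$ invariant under $\mathsf M$.

*The left side.* Take $\mathcal W=\mathrm{tr}\,\Phi_aA_{\rm in}A_{\rm out}$. At a critical point, $A_{\rm out}\Phi_a=0$. Since $P_a=0$, the image of $\Phi_a$ would be destabilizing, so $\Phi_a=0$. Thus (2.4) applies, and leaves the equation $A_{\rm in}A_{\rm out}=0$.

On this locus, stability means that $A_{\rm out}$ is injective and that $(*)$ holds for $\mathsf M=A_{\rm out}A_{\rm in}$. Indeed, a collection violating $(*)$ extends to a destabilizing subspace by $U_a=A_{\rm in}\widetilde U$. Conversely, if $A_{\rm out}$ is injective, a destabilizing subspace restricts to a nonzero collection violating $(*)$.

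With $S=\mathrm{im}\,A_{\rm out}$, the reduced variety parametrizes

– the spectators, and a subspace $S\subset\widetilde K$ of dimension $k_a$,

– an element $\mathsf M\in\hbar^{-1}\mathrm{End}\widetilde K$ with $\mathrm{im}\,\mathsf M\subset S\subset\ker\mathsf M$, such that $(*)$ holds,

– a map $Q_a\to S$.

*The right side.* Take $k'_a=\dim\widetilde K-k_a$ and $k'_b=k_b$ for $b\ne a$. Add a gauge singlet in $\mathrm{Hom}(Q_a,L_a)$, which accounts for the factor $s(L_aQ_a^*)$. Together with the new teeth in $Q_b'$, it forms a map $\tilde\iota':Q_a\to\widetilde K$. Take
$$\mathcal W'=\mathrm{tr}\,\Phi_aA'_{\rm in}A'_{\rm out}+\mathrm{tr}\,\iota_aA'_{\rm in}\tilde\iota' ,$$
which has weight $t$ because $P'_a=qQ_a$.

Stability in the chamber $\theta^a$ has two parts. First, $\mathrm{im}\,A'_{\rm in}$ generates $K'_a$ under $\Phi_a$. Second, every invariant subspace killed by the maps to $P'\oplus L$ is supported at $a$.

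At a critical point, $\Phi_aA'_{\rm in}=0$ and $\iota_aA'_{\rm in}=0$. So $A'_{\rm in}$ is surjective, and $\Phi_a=\iota_a=0$. Thus (2.4) applies again, and leaves the equations
$$A'_{\rm in}A'_{\rm out}=0,\qquad A'_{\rm in}\tilde\iota'=0 .$$
The second part of stability becomes $(*)$ for $\mathsf M=A'_{\rm out}A'_{\rm in}$, by the same argument as before. With $S=\ker A'_{\rm in}$, we obtain the same variety as on the left, with the same torus action.

Finally, $k'=r_ak+\ell_a\alpha_a$, so $\zeta^k=\zeta_a^{\ell_a}\zeta'^{\,k'}$. This proves (4.2).

We now return the right side to the chamber $+$, using (2.7), (2.11) and $\mu'_a=-\mu_a$. Labeling the teeth by $C$ and $C'$, we obtain
$$Z_+(C';\zeta')=\mathrm{PE}\big[s(q)[\mu_a]\zeta'_a\big]\,Z_+(C;\zeta),\qquad s(L_aC_a^*)\,\chi_L(C';\zeta')=\zeta_a'^{\,\ell_a}\,\chi_L(C;\zeta).\tag{4.3}$$

### 4.2 The Wall-Crossing Factor

The reflection makes (2.7) explicit on all real roots:
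$$\boxed{\ \frac{Z_+}{Z_\theta}=\mathrm{PE}\Big[s(q)\sum_{\substack{\beta>0\text{ real}\\ \theta\cdot\beta<0}}[-\mu\cdot\beta]\,\zeta^\beta\Big]\ \exp\sum_{\substack{\alpha>0\text{ imaginary}\\ \theta\cdot\alpha<0}}\Omega_\alpha[-\mu\cdot\alpha]\,\zeta^\alpha .\ }\tag{4.4}$$
The sums run over roots. For $ADE$ graphs the second factor is absent.

To prove this, take $Q=0$, $P_a=0$, and $\dim P_b=1$ for $b\ne a$. Then $C'=C$ and $\mu_a=0$, so $Z_+$ is invariant under $r_a$ by (4.3). Also $Z_-=1$, so (2.7) gives $\log Z_+=\sum_\alpha\Omega_\alpha[-\mu\cdot\alpha]\zeta^\alpha$. The number $\mu\cdot\alpha$ is invariant under $r_a$, and is nonzero unless $\alpha$ is a multiple of $\alpha_a$. For all other $\alpha>0$ we conclude that $\Omega_{r_a\alpha}=\Omega_\alpha$, where $\Omega$ is zero outside the positive cone.

By (2.10), $\Omega_\alpha$ also vanishes when the support of $\alpha$ is disconnected. Suppose $\Omega_\alpha\neq0$, and lower the height of $\alpha$ by reflections for as long as possible. We reach either a multiple of a simple root, or a vector with connected support and $\mathsf C\alpha\le0$. A vector of the second kind is an imaginary root [24, Theorem 5.4]. For multiples of real roots, the same invariance reduces $\Omega$ to (2.11). This proves (4.4).

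### 4.3 Theories Whose Higgs Branch is a Point

Let the Weyl group act on defect charges by $r_a\star d=r_ad+\ell_a\alpha_a$. Suppose $X(\mathsf v,\mathsf w)$ is a single point $p$, and put $n_\beta=-\mu\cdot\beta$. Then
$$\boxed{\ \mathbb V^1_p=\prod_{\substack{\beta>0\text{ real}\\ n_\beta>0}}\ \prod_{j=1}^{n_\beta}\frac{\big(\hbar\,t^{\,n_\beta/2+1-j}\zeta^\beta;q\big)_\infty}{\big(t^{\,n_\beta/2+1-j}\zeta^\beta;q\big)_\infty}=\mathrm{PE}\Big[s(q)\sum_{\substack{\beta>0\text{ real}\\ n_\beta>0}}[n_\beta]\,\zeta^\beta\Big].\ }\tag{4.5}$$
Moreover, there is a Weyl group element $\sigma$, taking the weight $\mathsf w$ to $\mu$, such that for every defect
$$\boxed{\ \mathcal X_{p,L}=\sum_d\zeta^{\,\sigma\star d}\int_{\mathfrak M_+(d,L)}s(DW^*).\ }\tag{4.6}$$

With the change of variables given in section 3.1, (4.5) is the conjecture of [7]. In (4.6) no sum over vortices remains. For $ADE$ graphs the right side is a finite sum, although each correlator in (3.4) is in general an infinite series.

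The term $d=0$ of (3.4) is the correlator of an arbitrary product of $Y$-operators, and every other term carries a power of $\zeta$. So (4.6) also determines all these correlators recursively.

We prove both formulas by induction on $|\mathsf v|$, using (3.3). For $\mathsf v=0$ we have $P=0$, so $M_+(k)$ is empty for $k\ne0$. Both formulas then hold, with $\sigma=1$.

Now let $p'$ be the point of a zero-dimensional variety $X(\mathsf v',\mathsf w)$ with $\mathsf v'\ne0$. The dimension formula reads $0=\mathsf v'\cdot\mathsf w+\mathsf v'\cdot\mu'$. Since $I(W)$ generates $V'$, we have $\mathsf v'\cdot\mathsf w>0$. So there is a node $a$ with $\mu'_a=-m<0$.

Let $U\subset V'_a$ be the kernel of the first map in (3.1), and let $j=\dim U$. The middle cohomology of (3.1) has dimension $j-m$, so $j\ge m$. The quotient $V=V'/U$ is a fixed point $p$ of $X(\mathsf v'-j\alpha_a,\mathsf w)$. That variety has dimension $2j(m-j)$, which cannot be negative.

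Hence $j=m$, the middle cohomology vanishes, and $p$ again lies in a zero-dimensional variety. It follows that
$$C'_a=-\hbar U,\qquad C_a=U,\qquad C'_b=C_b+\sum_{h:a\to b}x_h^{-1}U .$$
After removing massive pairs, this is the reflection (4.1) with $Q_a=U$ and $\mu_a=m$. So (4.3) applies.

The positive real roots with $\mu'\cdot\beta<0$ are $\alpha_a$ and the images under $r_a$ of those with $\mu\cdot\beta<0$. The first equation of (4.3) therefore carries (4.5) from $p$ to $p'$.

Since $s(LV'^*)=s(LV^*)\,s(L_aC_a^*)$, the second equation gives
$$\mathcal X_{p',L}(\zeta')=\zeta_a'^{\,\ell_a}\,\mathcal X_{p,L}(\zeta).$$
This is (4.6) for $p'$, with $r_a\sigma$ in place of $\sigma$. The induction is complete.

## 5 Discussion

### 5.1 Seiberg Duality of the Vortex Character

In [2, 3], Seiberg-dual theories are described by one vortex quantum mechanics in different FI chambers. In that formulation, (4.4) proves the conjectured duality of vortex sums for types $D$ and $E$, and gives the decoupled factor.

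Equation (2.12) proves that the normalized defect index is a $qq$-character in every duality frame. It also shows that these characters are equal as functions.

The weight multiplicities agree as well. Setting $P=Q=0$ and $t=1$ in (2.12) shows that the Euler characteristic of $\mathfrak M_\theta(d,L)$ does not depend on $\theta$. For $ADE$ graphs, these numbers are the weight multiplicities of the tensor product of fundamental $U_\hbar(\widehat{\mathfrak g})$-modules labeled by $L$ [20]. This is the statement conjectured in [2].

### 5.2 Future Directions

Several points are not settled here.

– We identified the chamber $+$ with a count of quasimaps. For other chambers, we took the interpretation as a dual 3d theory from [2, 3]. Sections 2 to 4 do not rely on it.

– For imaginary roots, $\Omega_\alpha$ is given by the finite integral (2.10), but we have no closed formula for it.

– The polynomial (2.13) bounds the poles. We do not claim that it is minimal for every vacuum.

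– We have not extended the $\mathcal W$-algebra and little string descriptions of [2] beyond $ADE$.

## 6 Case Studies: SQCD and a Wild Quiver

*SQCD.* Take gauge group $U(N)$ with flavor masses $f_1,\dots,f_{N_F}$, and the vacuum $V=f_1+\dots+f_N$. Then $P=q\sum_{i\le N}f_i$ and $Q=\sum_{j>N}f_j$. For one defect of mass $z$, the two chambers give
$$\chi=\langle Y(z)\rangle_++\zeta\prod_{i\le N}s(qf_i/z)\prod_{j>N}s(z/f_j)\,\big\langle Y(z/\hbar)^{-1}\big\rangle_+ ,$$
$$\chi=\langle Y(z)\rangle_-+\zeta\prod_{i\le N}s(tf_i/z)\prod_{j>N}s(\hbar z/f_j)\,\big\langle Y(\hbar z)^{-1}\big\rangle_- .$$
Up to the normalization of $\zeta$, these are the two characters found in [2].

Equation (2.15) allows only simple poles, at $z=f_j$ and $z=tf_i$. In particular, the poles of the first twisting function at $z=qf_i$ cancel. This agrees with the SQCD analysis of [2]. It also shows that the singularities are not simply the poles of the twisting function in a single chamber.

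For $N=N_F$ the Higgs branch is a point, and (4.6) gives
$$\mathcal X=\zeta+\prod_{i=1}^Ns(z/f_i).$$
When $N=1$ this can be checked directly. The vortex of charge $k$ has weight $\prod_{j\le k}s(q^j)$ and $\mathcal V_0=fq^k$. Put $y=q^k$ and $\xi=z/f$. The coefficient of $\zeta^k$ then reduces to the rational identity
$$s(y)\,s(\xi/y)+s(\xi)\,s(y/\xi)=s(y)\,s(\xi)+1 .$$

*A cluster on two nodes.* For $A_2$, expanding on the unit circle gives $\oint g_{12}=(t^{-1/2}-t^{1/2})\,s(x_hx_{\bar h})$. By (2.10),
$$\Omega_{\alpha_1+\alpha_2}=s(q)^2\,s(t/q)=s(q),$$
as (4.4) requires.

*A wild quiver.* Join two nodes by three edges, and take $\mathsf w=(1,0)$ and $\mathsf v=(9,3)$. The Higgs branch is a point, with $\mu=(-8,21)$ and $\sigma=r_1r_2r_1$. The roots with $n_\beta>0$ are $\alpha_1$, $3\alpha_1+\alpha_2$ and $8\alpha_1+3\alpha_2$. The vortex sum of this $U(9)\times U(3)$ theory is therefore
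$$\mathbb V^1_p=\mathrm{PE}\Big[s(q)\big([8]\,\zeta_1+[3]\,\zeta_1^3\zeta_2+\zeta_1^8\zeta_2^3\big)\Big].$$
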